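\documentclass[prb,amsmath,aps]{revtex4}
\usepackage{amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title{On the Bethe criterion for the absence of a glass transition in finite-dimensional disordered Potts models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
On a random graph of connectivity $c$, the $q$-state Potts antiferromagnet with random color permutations has a static glass transition only when $c$ exceeds a threshold close to $2q\log q$. On Euclidean lattices the absence of a transition was proven for $q>2c$, and no argument valid for every realization of the disorder can go below $q$ of order $c$. We reach the Bethe threshold at leading order in $q$. For $c\le\kappa q\log q$, with any $\kappa<2$ and $q$ large, we prove that disorder-averaged correlations decay exponentially and that the spin-glass susceptibility is bounded. This holds on \textit{every} graph, at all temperatures above an inverse power of $q$. For $\kappa<1$ it holds down to zero temperature on triangle-free graphs, which include the hypercubic lattices. The constant $2$ is optimal among general graphs. On hypercubic lattices the equilibrium state remains pure for $1<\kappa<2$, where the Bethe solution is already broken into many states. This ergodicity breaking is replaced by a finite point-to-set length, which for large $q$ and low temperature is exactly $\kappa/(2-\kappa)$.
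\end{abstract}

\maketitle

\section{Introduction}

Mean-field theory describes glass formation through two temperatures. At $T_d$ the liquid splits into exponentially many states. At $T_K<T_d$ their number ceases to be exponential, which produces a random first-order transition (RFOT) \cite{KTW}. Little is rigorously known about which parts of this picture carry over to a Euclidean lattice. Potts glasses are a natural testing ground. Simulations found no transition for the ten-state model on the cubic lattice \cite{BKB}, whereas signs of an RFOT were later reported in a model with more neighbors \cite{TH}.

Cammarota, Biroli, Tarzia and Tarjus \cite{CBTT} traced the missing transition to a lack of frustration. When the number $q$ of colors is large compared with the coordination number $c$, antiferromagnetic constraints are easy to satisfy. They proposed the Bethe approximation as the test of when this happens. Their cleanest example is the antiferromagnet with a random permutation of the colors on each edge. On random graphs its static transition is absent for $c\lesssim2q\log q$ \cite{KZ}. On Euclidean lattices they proved that there is no transition for $q>2c$, by extending an argument of Salas and Sokal \cite{SS}. They also expected, without proof, that a Euclidean lattice is at most as frustrated as a random graph of the same connectivity. The proven and the expected ranges of $c$ differ by a factor $4\log q$.

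In this work we establish the expected range at leading order in $q$, in the sense of disorder-averaged correlations. We show (1) that the \textit{static} Bethe threshold guarantees the decay of correlations on every graph, and (2) that on hypercubic lattices the \textit{dynamical} Bethe threshold marks only the point where a finite point-to-set length exceeds the lattice spacing. The results are stated in Secs.~\ref{results} and \ref{origin}, and are proven in full in the appendices.

\section{From Bethe lattices to Euclidean lattices: three obstacles}

The existing tools do not cover the range $q\ll c<2q\log q$, for the following reasons.

\textit{(1) Arguments that hold for every realization stop at $q$ of order $c$.} Dobrushin's criterion is of this type. For ordinary colorings, worst-case methods have recently yielded rapid mixing for $q\ge(1+\delta)c$ and even for $q\ge c+2$ \cite{mixing}. They cannot go much further. When all permutations are the identity, $\mathbb Z^d$ has frozen colorings as soon as $q\le d+1$ \cite{frozen}. The randomness of the permutations must therefore be used.

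\textit{(2) Moment computations count configurations but do not measure correlations.} The second-moment method locates the colorability threshold of the model on sparse random graphs \cite{DMO} and on sufficiently dense graphs \cite{BDKM}. On a lattice, short loops make the partition function fluctuate exponentially in the volume, so it cannot be replaced by its average in the denominator of a correlation function. Fr\"ohlich and Zegarli\'nski controlled such denominators in spin glasses \cite{FZ}, but only at high temperature.

\textit{(3) The tree itself has long-range correlations beyond $c\simeq q\log q$.} Past this dynamical threshold, a typical boundary configuration of a deep tree retains information on the root \cite{KZ,Sly}. A proof for $q\log q<c<2q\log q$ cannot rest on a comparison with the tree. It must use the balance between configurational entropy and boundary cost that underlies the mosaic picture \cite{KTW,BB}.

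\section{The random-permutation Potts antiferromagnet}
\label{results}

\subsection{Model}

Let $G=(V,E)$ be a finite simple graph with maximum degree at most $c$. Each edge $e=(i,j)$ is given an orientation and an independent, uniformly random permutation $\pi_e$ of the $q$ colors. The Hamiltonian is
\begin{equation}
H=\sum_{e\in E}I_e(\sigma),\qquad I_e(\sigma)=\delta_{\sigma_i,\pi_e(\sigma_j)} .
\end{equation}
An edge with $I_e=1$ is called violated. The disorder average is $\E$. For $U\subset V$, $\mu_U$ is the Gibbs measure at inverse temperature $\beta$ of the subgraph induced on $U$, with free boundary. The Gibbs measure in $\Lambda\subset V$ with the outer spins fixed to $\tau$ is $\mu_\Lambda^\tau$.

Below, $f$ is any function with values in $[0,1]$ of the spins in a nonempty set $X$, and $X_n$ is the set of vertices within distance $n$ of $X$. The spin-glass correlation function is
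\begin{equation}
\Gamma_{xy}=\sum_{a,b}\big[\mu_V(\sigma_x=a,\sigma_y=b)-\mu_V(\sigma_x=a)\,\mu_V(\sigma_y=b)\big]^2 .
\end{equation}

\subsection{Absence of glassy order up to the Bethe threshold}

\noindent\textbf{Theorem 1.} \textit{Fix $0<\kappa<2$ and put $\eps=(2-\kappa)/4$. There is $q_0(\kappa)$ such that the following holds for $q\ge q_0$ and every graph with $c\le\kappa q\log q$. Assume either}

\textit{(a) $0\le\beta\le q^{\eps/400}$, or}

\textit{(b) $\kappa<1$, $G$ has no triangle, and $0\le\beta\le\infty$.}

\noindent\textit{Then, for all $X$, $f$, $n$ and $x\ne y$,}
\begin{equation}
\E\,|\mu_V(f)-\mu_{X_n}(f)|^2\le q^{\eps(|X|-n)/4},
\label{local}
\end{equation}
\begin{equation}
\E\,\Gamma_{xy}\le q^{2-\eps\,\dist(x,y)/4},\qquad\quad \sum_{y\ne x}\E\,\Gamma_{xy}\le q^3 .
\label{chi}
\end{equation}

Local averages are thus determined by the nearby disorder, and the spin-glass susceptibility is bounded uniformly in the volume. Case (b) extends the range $c<q/2$ of Ref.~[\onlinecite{CBTT}] to $c\le\kappa q\log q$ on hypercubic lattices, with no restriction on the temperature. Case (a) reaches the Bethe threshold. The temperatures that it leaves out tend to zero as $q$ grows.

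A decay of pair correlations does not by itself exclude a splitting into many states, as happens between $T_d$ and $T_K$ on a random graph. On hypercubic lattices we exclude this as well. Let $\Lambda_n=[-n,n]^d$.

\medskip
\noindent\textbf{Theorem 2.} \textit{Let $2d\le\kappa q\log q$ and $q\ge q_0(\kappa)$. Under (a) or (b), the measures $\mu_{\Lambda_n}$ converge almost surely to a measure $\mu$ that satisfies Eq.~(\ref{chi}). Under (a), moreover:}

\textit{(i) every sequence of boundary conditions chosen independently of the disorder has the same limit $\mu$, almost surely;}

\textit{(ii) point-to-set correlations decay exponentially: for $X\subset\Lambda_{n_0}$ and $n\ge\max(n_0,1/\eps)$,}
\begin{equation}
\E\int\mu(d\tau)\,|\mu_{\Lambda_n}^\tau(f)-\mu(f)|^2\le4\,q^{\eps(|X|+n_0-n)/4};
\label{pts}
\end{equation}

\textit{(iii) $\mu$ is almost surely a pure (extremal) Gibbs state.}

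\subsection{Cavities and the point-to-set length}

We now apply the cavity construction of Ref.~[\onlinecite{BB}]. Let $\Lambda$ be a cube of $L^d$ sites, and let $G$ be a finite subgraph of $\mathbb Z^d$ containing all edges that touch $\Lambda$. Draw $\sigma$ from $\mu_V$, freeze it outside $\Lambda$, and draw a new equilibrium configuration $\sigma'$ inside. Let $Q$ be the fraction of the sites of $\Lambda$ at which $\sigma$ and $\sigma'$ agree.

\medskip
\noindent\textbf{Theorem 3.} \textit{Let $q\to\infty$ with $2d/(q\log q)\to\kappa\in(1,2)$, $\beta\to\infty$ and $\log\beta=o(\log q)$. For fixed $L$, the average of $Q$ tends to $1$ if $L<\kappa/(2-\kappa)$, and to $0$ if $L>\kappa/(2-\kappa)$.}
\medskip

This is the length given by the mosaic argument. The configurational entropy per site is $\log q-d/q\simeq(1-\kappa/2)\log q$. The frozen boundary adds $d/L$ edges per site, which cost $(\kappa/2L)\log q$. The two terms balance at $L=\kappa/(2-\kappa)$. This length equals one at the dynamical threshold and diverges at the static one. Such a length was previously computed by replica methods in Kac models \cite{FM}.

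\section{Origin and optimality of the threshold}
\label{origin}

The proof of Theorem 1 has two parts. The first bounds the factor by which the normalized partition function grows when a set of spins is removed. In case (a) we maximize a free energy over all ways of deleting groups of edges and pinning spins near that set. At the optimum no further pinning is profitable, so no color is likely at any nearby site. This use of maximality is borrowed from the ``spread'' arguments of combinatorics \cite{ALWZ}. For such a measure, deleting edges is very rarely profitable. Pinning is also very rarely profitable, provided that each spin carries fewer than $q\log q$ edges. Since an edge is shared by two spins, this gives $c<2q\log q$. In case (b) we instead adapt a known counting argument for triangle-free graphs \cite{counting}.

The second part is a cluster expansion that averages over the disorder one vertex at a time, in the spirit of Ref.~[\onlinecite{FZ}]. Summing absolute values would cost a factor of order $c/q$ per step, which is too large. We sum powers slightly below two, as in the inequality of von Bahr and Esseen \cite{vBE}. This keeps almost all of the cancellations and leaves room for the denominators.

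The constant $2$ cannot be raised.

\medskip
\noindent\textbf{Theorem 4.} \textit{Fix $\kappa>2$ and $\beta<\infty$ with $(1-e^{-\beta/2})^2>2/\kappa$. For large $q$ and $c\ge\kappa q\log q$, the left side of Eq.~(\ref{local}) with $|X|=2$ does not tend to zero as $n\to\infty$ uniformly over graphs of maximum degree $c$.}
\medskip

The graphs that violate the bound are the locally tree-like ones. In this sense Bethe lattices are, at leading order, the most frustrated graphs of a given connectivity.

\section{Conclusion}

For the random-permutation antiferromagnet with many colors, the Bethe test proposed in Ref.~[\onlinecite{CBTT}] is now a theorem. Below the static Bethe threshold, correlations decay on every lattice. On hypercubic lattices, the region between the two Bethe thresholds is a single pure phase with a finite point-to-set length.

Several limits should be kept in mind. The results are asymptotic in $q$ and give no new numerical bound in three dimensions. For $1\le\kappa<2$ we do not treat temperatures below $q^{-\eps/400}$, where rare, strongly frustrated regions are not controlled by our estimates. Unlike Dobrushin's criterion, Theorem 2 does not cover boundary conditions tailored to the disorder. Finally, we do not decide whether a true transition occurs on $\mathbb Z^d$ for $\kappa>2$.

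\appendix

\section{Notation and elementary bounds}

We write $\ell=\log q$ and $\theta=1-e^{-\beta}$, and assume $\beta<\infty$, $c\le2q\ell$ and $0<\eps<1$. The meaning of ``$q$ large'' depends only on the fixed parameters $\kappa,\eps,\gamma$, never on the graph or on $\beta$. The normalized edge weight is
\begin{equation}
\psi_e(\sigma)=\frac{1-\theta I_e(\sigma)}{1-\theta/q},\qquad \E\,\psi_e=1,\qquad e^{-\beta I_e}\le\psi_e\le e^{1/(q-1)} .
\end{equation}
Let $E_S$ be the set of edges with at least one end in $S$. Fix $\Lambda\subset V$ and a boundary condition $\tau$. For $A\subset E_\Lambda$ and $S\subset\Lambda$, put
\begin{equation}
Z^\tau(A)=q^{-|\Lambda|}\sum_{\sigma_\Lambda}\prod_{e\in A}\psi_e,\qquad Z^\tau=Z^\tau(E_\Lambda),\qquad Z_S^\tau=Z^\tau(E_\Lambda\setminus E_S).
\label{Z}
\end{equation}
Whenever $E_\Lambda\setminus E_S\subset A\subset E_\Lambda$,
\begin{equation}
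q^{-2\beta|S|}\le Z^\tau(A)/Z^\tau_S\le q^{3|S|}.
\label{crude}
\end{equation}
The upper bound follows from $\psi_e\le e^{1/(q-1)}$. The lower bound is Jensen's inequality: if the spins of $S$ are uniform, each edge of $E_S$ is violated with probability $1/q$.

\textit{Boundary laws.} Let $w(\tau)\ge0$ be nonrandom and not identically zero. Given the disorder, we draw $\tau$ with probability $P(\tau)\propto w(\tau)Z^\tau$, and $\E$ and the norms $\|\cdot\|_p$ include this average. A point mass $w$ gives a fixed boundary condition. The Boltzmann weight of the exterior, conditionally on the exterior disorder, gives $\tau$ drawn from $\mu_V$. The law $P_S(\tau)\propto w(\tau)Z^\tau_S$ does not depend on the permutations on $E_S$, and Eq.~(\ref{crude}) gives
\begin{equation}
P(\tau)\le M^{|S|}P_S(\tau),\qquad M=q^{2\beta+3}.
\label{PS}
\end{equation}

\textit{Loose sets.} We call $\Lambda$ \textit{$\eps$-loose} if each edge of $E_\Lambda$ can be shared among its ends in $\Lambda$, with shares $\alpha_{e,i}\ge0$ summing to one, so that every load obeys
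\begin{equation}
\sum_{e\ni i}\alpha_{e,i}\le(1-\eps)q\ell\qquad(i\in\Lambda).
\end{equation}
Equal shares give loads at most $(c+1)/2$ for $\Lambda=V$ and for $\Lambda=V\setminus\{y\}$. These sets are therefore $\eps$-loose in the setting of Theorem 1. A cube of side $L$ in $\mathbb Z^d$ has load $d(1+1/L)$: along each line, give the $k$-th site a share $1-(k-1)/L$ of the edge on its left and $k/L$ of the edge on its right.

\textit{Averages over one edge.} Two distinct pairs of end colors are both violated with probability at most $2/q^2$. Hence, for either end $j$ of $e$,
\begin{equation}
\E\,I_e(\sigma)I_e(\sigma')\le\delta_{\sigma_j,\sigma'_j}/q+2/q^2 .
\label{two}
\end{equation}
Suppose that $n$ configurations show $t$ distinct pairs of colors on $e$. By inclusion-exclusion, at least one pair is violated with probability at least $t/q-t^2/q^2$. Together with $-\log(1-\theta/q)\le\theta/q+1/q^2$, this gives
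\begin{equation}
\E\prod_{k=1}^n\psi_e(\sigma^k)\le\exp\Big[\frac{n-t}{q}+\frac{2n^2}{q^2}\Big].
\label{many}
\end{equation}

\textit{Forests.} A forest $\mathcal F$ is \textit{rooted at $X$} if it contains $X$ and each of its trees contains exactly one vertex of $X$. Let $|\mathcal F|$ be its number of edges. The generating function of rooted trees, with weight $z$ per edge, is at most the smallest solution of $y=(1+zy)^c$. This solution is at most $e$ when $z=1/(ec)$. Thus
\begin{equation}
\sum_{\mathcal F}(ec)^{-|\mathcal F|}\le e^{|X|}.
\label{forests}
\end{equation}
In particular, a vertex lies in at most $(ec)^k$ connected sets of size $k$.

\section{Proof of the bound on ratios of partition functions}

\noindent\textbf{Proposition B.} \textit{Let $\Lambda$ be $\eps$-loose, $0<\gamma\le\eps/10$, $\beta\le q^{\gamma/4}$ and $q$ large. For every $w$, every $C\subset\Lambda$ and every $x\in\Lambda$,}
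\begin{equation}
\|Z_C^\tau/Z^\tau\|_{2/\gamma}\le q^{3\gamma|C|},
\label{ratio}
\end{equation}
\begin{equation}
\|\max_b\mu_\Lambda^\tau(\sigma_x=b)\|_{2/\gamma}\le2q^{-\gamma}.
\label{marginal}
\end{equation}

\subsection{The variational problem}

Split the edges at each $i\in\Lambda$ into at most $3\ell^2$ \textit{bundles}, each with at most $m=\lceil q/\ell\rceil$ edges. We call $i$ the owner of these bundles. An edge lies in one bundle for each of its ends in $\Lambda$.

A \textit{modification} $s=(\mathcal B,F,\xi)$ consists of a set $\mathcal B$ of bundles, whose edges are deleted, and a set $F\subset\Lambda$ of spins, which are pinned to the colors $\xi$. Its support $S$ is the union of $F$ and the owners of $\mathcal B$. Let $Z(s)$ be given by Eq.~(\ref{Z}) for the remaining edges, with the same prefactor and the sum restricted to $\sigma_F=\xi$. Let $\mu_s$ be the corresponding probability measure.

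Let $h(S)$ be the smallest size of a set $S'$, with $S\subset S'\subset\Lambda$, all of whose connected components meet $C$. We only consider $s$ with $h(S)<\infty$. The function $h$ is nondecreasing, and adding a neighbor of $S$ raises it by at most one. Define
\begin{equation}
\Phi(s)=Z(s)\,q^{2\gamma|F|-\gamma h(S)}\,e^{-\rho|\mathcal B|},\qquad\rho=\frac{\gamma}{3\ell},\qquad\Phi^*=\max_s\Phi(s).
\end{equation}
Deleting all the bundles of one vertex multiplies $e^{-\rho|\mathcal B|}$ by at least $q^{-\gamma}$.

Deleting all the bundles of $C$ shows that $\Phi^*\ge Z^\tau_C\,q^{-2\gamma|C|}$. For $C=\{x\}$, pinning $x$ shows that $\Phi^*\ge Z^\tau\mu^\tau_\Lambda(\sigma_x=b)\,q^{\gamma}$. Both claims therefore follow from
\begin{equation}
\E\,(\Phi^*/Z^\tau)^{2/\gamma}\le2^{|C|}.
\label{goal}
\end{equation}

Suppose that $s$ is optimal, and let $j\in\Lambda\setminus F$ lie in $S$ or next to it. Pinning $j$ to a color $b$ multiplies $\Phi$ by at least $\mu_s(\sigma_j=b)\,q^{\gamma}$. Hence
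\begin{equation}
\mu_s(\sigma_j=b)\le q^{-\gamma}\quad\text{for all such $j$ and all $b$.}
\label{spread}
\end{equation}
In the next two subsections we fix $\tau$ and $s$ and bound the probability that $s$ is optimal. We put $K=q^{\gamma/2}$.

\subsection{Deleting edges is rarely profitable}

For each $i\in S\setminus F$, select one bundle of $\mathcal B$ owned by $i$. Let $B_i$ be the set of its edges that lie in no other bundle of $\mathcal B$. The sets $B_i$ are disjoint. Condition on all permutations outside them. This determines $\mu_s$, and we may assume Eq.~(\ref{spread}).

If $s$ is optimal, restoring the selected bundle does not increase $\Phi$, so $\mu_s(\prod_{e\in B_i}\psi_e)\le e^{-\rho}$. Put $Y_e=\mu_s(I_e)$, $u=\theta|B_i|/q$ and $v=\theta\sum_{e\in B_i}Y_e$. Then
\begin{equation}
\mu_s\Big(\prod_{e\in B_i}\psi_e\Big)\ge(1+u)(1-v).
\end{equation}
If $v\le u+\rho/2$, the right side is at least $1-u^2-(1+u)\rho/2$. This exceeds $e^{-\rho}$ for large $q$, since $u\le2/\ell$. Optimality thus requires
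\begin{equation}
\sum_{e\in B_i}Y_e>\frac{|B_i|}{q}+\frac\rho2 .
\label{excess}
\end{equation}

The $Y_e$ are independent, and $Y_e=\sum_by(\pi_e(b),b)$, where $y$ is the joint law of the two end spins under $\mu_s$. The entries of $y$ sum to one. They are at most $q^{-\gamma}$ by Eq.~(\ref{spread}) at $i$. Take $\lambda=q^\gamma/\ell$ and $z=e^{\lambda y}-1$. The entries of $z$ have sum $\zeta\le\lambda(1+1/\ell)$. A random permutation takes $k$ prescribed values with probability at most $(q-k)!/q!\le(e/q)^k$. Expanding $\prod_b[1+z(\pi_e(b),b)]$ therefore gives
\begin{equation}
\E\,e^{\lambda Y_e}\le1+\frac\zeta q+\sum_{k\ge2}\frac{(e\zeta/q)^k}{k!}\le\exp\Big[\frac\lambda q\Big(1+\frac2\ell\Big)\Big].
\end{equation}
By Markov's inequality, Eq.~(\ref{excess}) has probability at most
\begin{equation}
\exp\Big[-\frac{\lambda\rho}2+\frac{2\lambda m}{q\ell}\Big]\le e^{-\lambda\rho/4}\le e^{-K}.
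\end{equation}
These events are independent for different $i$. So $s$ is optimal with conditional probability at most $e^{-K|S\setminus F|}$.

\subsection{Pinning spins is rarely profitable}

Assume $F\ne\emptyset$. Let $s'$ be obtained from $s$ by unpinning $F$ and deleting all bundles owned by $F$. Its support is contained in $S$. Let $\partial$ be the set of edges from $F$ to $\Lambda\setminus F$ that are not deleted in $s$, so that $|\partial|\le2q\ell|F|$. Let $\nu$ be the law of the spins in $\Lambda\setminus F$ under $\mu_{s'}$. With $\sigma_F=\xi$,
\begin{equation}
Z(s)=q^{-|F|}\,Z(s')\,\Psi\,\Xi,\qquad\Xi=\nu\Big(\prod_{e\in\partial}\psi_e\Big).
\end{equation}
Here $\Psi$ is the product of $\psi_e$ over the undeleted edges of $E_F$ with no end in $\Lambda\setminus F$. These edges are shared entirely within $F$, so there are at most $(1-\eps)q\ell|F|$ of them. Hence $\Psi\le q^{(1-\eps)|F|q/(q-1)}$, and $\Phi(s)\ge\Phi(s')$ implies
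\begin{equation}
\Xi\ge q^{(1-3\gamma)|F|}/\Psi\ge q^{\eps|F|/2}.
\label{Xi}
\end{equation}

Take $n=\lceil q^{2\gamma/3}\rceil$ replicas. For $e\in\partial$, let $o_e$ be the number of pairs of replicas with the same color at the unpinned end of $e$. Let $\mathcal A$ be the event $\sum_{e\in\partial}o_e\le n^2q^{-\gamma}|\partial|$. If $s$ is optimal, Eq.~(\ref{spread}) and Markov's inequality give $\mu_s^{\otimes n}(\mathcal A)\ge1/2$. Since $\mu_s$ is $\nu$ reweighted by $\prod_{e\in\partial}\psi_e/\Xi$, this means that
\begin{equation}
\Theta\equiv\nu^{\otimes n}\Big(\mathbf 1_{\mathcal A}\prod_{k=1}^n\prod_{e\in\partial}\psi_e(\sigma^k)\Big)\ge\frac{\Xi^n}2\ge\frac12\,q^{n\eps|F|/2}.
\label{Theta}
\end{equation}

Now condition on all permutations outside $\partial$, which determines $\nu$. In Eq.~(\ref{many}) we have $n-t\le o_e$, so
\begin{equation}
\E\,\Theta\le\exp\Big[\Big(\frac{n^2q^{-\gamma}}q+\frac{2n^2}{q^2}\Big)|\partial|\Big]\le q^{6n^2q^{-\gamma}|F|}.
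\end{equation}
Because $nq^{-\gamma}\to0$, Eq.~(\ref{Theta}) has conditional probability at most $2q^{-n\eps|F|/4}\le e^{-K|F|}$.

\subsection{Sum over modifications}

All the edges averaged above lie in $E_S$. For fixed $\tau$, and given the permutations outside $E_S$, $s$ is therefore optimal with probability at most $e^{-K|S|/2}$. By Eq.~(\ref{PS}), the probability with $\tau$ drawn from $P$ is at most $M^{|S|}e^{-K|S|/2}$.

By Eq.~(\ref{crude}), $\Phi(s)/Z^\tau\le(Mq^{2\gamma})^{|S|}q^{-\gamma h(S)}$. At most $[2^{3\ell^2}(q+1)]^{|S|}$ modifications have support $S$. Thus
\begin{equation}
\E\,(\Phi^*/Z^\tau)^{2/\gamma}\le\sum_Sq^{-2h(S)}\Big[2^{3\ell^2}(q+1)\,q^4M^{1+2/\gamma}e^{-K/2}\Big]^{|S|}.
\end{equation}
The bracket is at most one for large $q$, since $\log M=O(q^{\gamma/4}\ell)$. This is the only place where the bound on $\beta$ is used.

Finally, assign to each $S$ a set $S'$ that realizes $h(S)$. Each $S'$ has $2^{|S'|}$ subsets and is a union of connected sets, each attached to a different vertex of $C$. The sum is therefore at most
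\begin{equation}
\sum_{S'}(2q^{-2})^{|S'|}\le\Big[1+\sum_{k\ge1}(2ec\,q^{-2})^k\Big]^{|C|}\le2^{|C|},
\end{equation}
which proves Eq.~(\ref{goal}).

\section{Ratios at all temperatures on triangle-free graphs}

The following is a positive-temperature version of the counting proofs of Molloy's theorem \cite{counting}.

\medskip
\noindent\textbf{Proposition C.} \textit{Let $\kappa<1$, $c\le\kappa q\ell$ and $q$ large. Let $G$ be triangle-free, and $\Lambda=V$ or $\Lambda=V\setminus\{y\}$. Then $Z^\tau_C/Z^\tau\le4^{|C|}$ for all $C\subset\Lambda$, all $\beta$, all $\tau$ and all permutations.}
\medskip

For $U\subset\Lambda$, let $\hat Z(U)$ be the sum over $\sigma_U$ of $\prod(1-\theta I_e)$. The product runs over the edges inside $U$ and, if $y$ is present, those from $U$ to $y$. We show by induction on $|U|$ that, if $v\in U$ has $k$ neighbors in $U$,
\begin{equation}
\hat Z(U)/\hat Z(U\setminus v)\ge\tfrac q4\,e^{-\theta k/q}\ge\omega\equiv\tfrac14q^{1-\kappa}.
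\label{count}
\end{equation}

Let $\nu$ be the Gibbs measure associated with $\hat Z(U\setminus v)$. The $k$ neighbors of $v$ are pairwise nonadjacent, so they are independent given the other spins. For such a neighbor $j$, let $W_j$ be the sum over $\sigma_j$ of the product of its edge factors in $\hat Z(U\setminus v)$. Its conditional law satisfies $p_j(b)\le1/W_j$. By induction,
\begin{equation}
\nu(1/W_j)=\hat Z(U\setminus\{v,j\})/\hat Z(U\setminus v)\le1/\omega .
\end{equation}
Call $j$ \textit{short} if $W_j\le\omega/\ell^3$. This has probability at most $\ell^{-3}$. So with probability at least $1/2$ there are at most $2q/\ell^2$ short neighbors.

On this event, condition also on the colors of the short neighbors. There remain $q'\ge q(1-3/\ell^2)$ colors of $v$ that violate no edge to a short neighbor or to $y$. Each such color $a$ has conditional weight $\prod_{j}[1-\theta p_j(b_j(a))]$. The product is over the other neighbors, and $b_j$ is the bijection carried by the edge. By the inequality of arithmetic and geometric means, these weights sum to at least
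\begin{equation}
q'\exp\Big[-\frac{\theta k}{q'(1-\ell^3/\omega)}\Big]\ge\frac q2\,e^{-\theta k/q},
\end{equation}
where we used $k\le q\ell$. Averaging over $\nu$ gives Eq.~(\ref{count}).

In the normalization of Eq.~(\ref{Z}), adding $v$ thus multiplies the partition function by at least $\frac14e^{-\theta k/q}(1-\theta/q)^{-k}\ge\frac14$. Adding the vertices of $C$ one at a time proves the proposition.

\section{Proof of the decay of correlations}

We compare the system in $\Lambda$ with boundary condition $\tau$ to the free system on a subset $\Lambda'$, where $X\subset\Lambda'\subset\Lambda$. Let $E'$ be the set of edges with both ends in $\Lambda'$. Let $D$ be the set of vertices of $\Lambda$ that are an end of an edge in $E_\Lambda\setminus E'$.

\medskip
\noindent\textbf{Proposition D.} \textit{Let $\Lambda$ be $\eps$-loose, $\gamma=\eps/100$ and $q$ large. Assume that Eq.~(\ref{ratio}) holds for both systems. Then}
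\begin{equation}
\E\,|\mu_\Lambda^\tau(f)-\mu_{\Lambda'}(f)|^2\le q^{\eps|X|/5}\sum_{\mathcal F}q^{-(1+\eps/3)|\mathcal F|}\le q^{\eps[|X|-\dist(X,D)]/4},
\label{main}
\end{equation}
\textit{where the sum runs over the forests in $\Lambda$ that are rooted at $X$ and meet $D$.}
\medskip

The second inequality follows from Eq.~(\ref{forests}), since $ec\,q^{-1-\eps/3}\le q^{-\eps/4}$. The free system on $\Lambda'$ is itself $\eps$-loose in the induced graph, with the same shares. The hypothesis therefore holds whenever $\beta\le q^{\eps/400}$, by Proposition B.

\subsection{The expansion}

Extend the second system to $\Lambda$ by adding free spins, and call $Z'$ and $Z'_C$ its partition functions. Let $\langle\cdot\rangle$ be the uniform average over configurations on $\Lambda$. Then
\begin{equation}
N\equiv Z^\tau Z'\,[\mu^\tau_\Lambda(f)-\mu_{\Lambda'}(f)]=\Big\langle[f(\sigma)-f(\sigma')]\prod_{e\in E_\Lambda}g_e\Big\rangle,
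\end{equation}
where $g_e=\psi_e(\sigma)\psi_e(\sigma')$ for $e\in E'$ and $g_e=\psi_e(\sigma)$ otherwise. Write $g_e=1+\bar g_e+\tilde g_e$, where $\bar g_e=\E g_e-1$ is nonrandom and $\tilde g_e$ has zero mean.

We expand $N$ along a decision tree that does not depend on the disorder. A node $v$ consists of a set $U\supset X$ and an expression $N_v$, obtained from $N$ by replacing some of the $g_e$ by $1$, $\bar g_e$ or $\tilde g_e$. Edges not yet replaced are \textit{open}. At the root, $U=X$ and all edges are open.

A node is a leaf if no open edge joins $U$ to $\Lambda\setminus U$. Otherwise take, in a fixed order, the first vertex of $U$ that has such edges, and call them $e_1,\dots,e_k$. The identity
\begin{equation}
\prod_{l=1}^kg_{e_l}=1+\sum_{l=1}^k(\bar g_{e_l}+\tilde g_{e_l})\prod_{l'>l}g_{e_{l'}}
\end{equation}
gives $N_v=N_0+\sum_l\bar N_l+\sum_l\tilde N_l$ and defines the children of $v$. The child $N_0$ keeps the set $U$. For $\bar N_l$ and $\tilde N_l$, the outer end of $e_l$ is added to $U$.

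Consider a leaf, and call $C$ its set $U$. The edges carrying $\bar g$ or $\tilde g$ form a forest $\mathcal F$ rooted at $X$, with vertex set $C$. The forest, with these two labels, determines the leaf. The leaf is reached in at most $2|C|$ steps, since each step either adds a vertex or exhausts one. Every edge between $C$ and $\Lambda\setminus C$ has been replaced by $1$, so
\begin{equation}
N_{\rm leaf}=\mathcal K\,Z_C^\tau Z'_C ,
\end{equation}
where $\mathcal K$ is the average over the spins of $C$ and depends only on the permutations on $E_C$. If $C$ does not meet $D$, all edge factors in $\mathcal K$ are symmetric under $\sigma\leftrightarrow\sigma'$, and $\mathcal K=0$.

\subsection{Averaging one vertex at a time}

Let $r=2-\eps/2$ and $p=4/\eps$, so that $1/p+r/2=1$. Let $\E_U$ be the average over the permutations on $E_U$, and $|N|_U=(\E_UN^2)^{1/2}$. Let $\E_\pi$ be the average over all permutations at fixed $\tau$. With $W=P(\tau)(Z^\tau Z')^{-r}$, define for each node
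\begin{equation}
J(v)=\E_\pi\big[(\E_UW^p)^{1/p}\,|N_v|_U^r\big].
\end{equation}
By H\"older's inequality, $\E_\pi W|N|^r\le J({\rm root})$. By the same inequality, the expression defining $J$ can only increase when $U$ is enlarged.

The terms $\tilde N_l$ are orthogonal under $\E_U$. Indeed, $\tilde N_l$ has zero mean over $\pi_{e_l}$, while $\tilde N_{l'}$ does not depend on $\pi_{e_l}$ for $l'>l$. Hence
\begin{equation}
|N_v|_U\le|N_0|_U+\Big(\sum_l|\tilde N_l|_U^2\Big)^{1/2}+\sum_l|\bar N_l|_U .
\end{equation}
Since $1\le r\le2$ and $k\le c$, taking the power $r$ gives
\begin{equation}
J(v)\le3\Big[J(N_0)+\sum_lJ(\tilde N_l)+c^{r-1}\sum_lJ(\bar N_l)\Big].
\end{equation}
Let $\bar n$ and $\tilde n$ count the edges of $\mathcal F$ with each label. Iterating, and summing over $\tau$, we obtain
\begin{equation}
\E\,|\mu^\tau_\Lambda(f)-\mu_{\Lambda'}(f)|^r\le\sum_{\rm leaves}9^{|C|}c^{(r-1)\bar n}\,\max_\tau|\mathcal K|_C^r\;\sum_\tau\E_\pi\big[(\E_CW^p)^{1/p}(Z^\tau_CZ'_C)^r\big].
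\label{leaves}
\end{equation}

\subsection{The denominators}

Put $R=Z^\tau_C/Z^\tau$, $R'=Z'_C/Z'$ and $\bar R=\sum_\tau P(\tau)R$. Then $P=P_C\,\bar R/R$, so that
\begin{equation}
W\,(Z_C^\tau Z'_C)^r=P_C(\tau)\,\bar R\,R^{r-1}R'^{\,r}.
\end{equation}
None of $P_C$, $Z^\tau_C$ and $Z'_C$ depends on the permutations on $E_C$. By Jensen's inequality, the sum over $\tau$ in Eq.~(\ref{leaves}) is at most
\begin{equation}
\Big[\E_\pi\sum_\tau P_C(\tau)\,(\bar RR^{r-1}R'^{\,r})^p\Big]^{1/p}=\Big[\E\,\bar R^{\,p-1}R^{(r-1)p+1}R'^{\,rp}\Big]^{1/p}\le q^{12\gamma|C|}.
\label{den}
\end{equation}
The last step is H\"older's inequality. The three exponents sum to $2rp\le2/\gamma$, and each ratio obeys Eq.~(\ref{ratio}), $\bar R$ by Jensen's inequality.

\subsection{The numerators}

The quantity $\E_C\mathcal K^2$ is a uniform average over four replicas on $C$ of a product of independent edge averages. The factors involving $f$ have modulus at most one. Let $k_i$ be four minus the number of distinct colors at site $i$, and put $u_i=\mathbf 1[k_i\ge1]+1/q$. Below, $A_0$, $A_1$ and $A_2$ are absolute constants.

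For an open edge of $E_C$, the quantity $n-t$ in Eq.~(\ref{many}) is at most $k_i$ at each end $i\in\Lambda$. It is therefore at most $\sum_i\alpha_{e,i}k_i$. All these ends lie in $C$. Since $\Lambda$ is loose, the open edges together contribute at most
\begin{equation}
\prod_{i\in C}2\,q^{(1-\eps)k_i}.
\end{equation}

Now take an edge of $\mathcal F$, and let $j$ be the vertex that it added. By Eq.~(\ref{two}), $\E\,I_e(\sigma^k)I_e(\sigma^l)\le2u_j/q$ for any two replicas $k\ne l$. The factor $\bar g_e$ vanishes for $e\notin E'$. Otherwise it is $(1-\theta/q)^{-2}\theta^2$ times a covariance of two such indicators. So $|\bar g_e|\le8u_j/q$, and an edge labeled $\bar g$ contributes at most $A_0u_j/q^2$.

An edge labeled $\tilde g$ contributes the covariance of the two copies of $g_e$. Up to a nonrandom factor at most $4$, each copy is one minus a variable lying between $0$ and $I_e(\sigma)+I_e(\sigma')$. This covariance is therefore at most $A_0u_j/q$ in modulus.

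The resulting bound factorizes over the sites. There are $15$ partitions of four replicas, and a partition with a given $k_i$ has probability at most $q^{-k_i}$. Thus
\begin{equation}
\langle q^{(1-\eps)k_i}\rangle\le15,\qquad\langle u_i\,q^{(1-\eps)k_i}\rangle\le30\,q^{-\eps}.
\end{equation}
Each vertex of $C\setminus X$ was added by exactly one edge. Hence, uniformly in $\tau$,
\begin{equation}
|\mathcal K|_C^2\le A_1^{|C|}\,q^{-(1+\eps)\tilde n-(2+\eps)\bar n}.
\label{num}
\end{equation}

For large $q$, both $q^{-(1+\eps)r/2}$ and $c^{r-1}q^{-(2+\eps)r/2}$ are at most $q^{-1-\eps/2}$. We insert Eqs.~(\ref{den}) and (\ref{num}) in Eq.~(\ref{leaves}) and sum over the $2^{|\mathcal F|}$ labelings:
\begin{equation}
\E\,|\mu^\tau_\Lambda(f)-\mu_{\Lambda'}(f)|^r\le\sum_{\mathcal F}(A_2\,q^{12\gamma})^{|X|+|\mathcal F|}\,q^{-(1+\eps/2)|\mathcal F|}.
\end{equation}
For large $q$ we have $A_2q^{12\gamma}\le q^{\eps/6}$. The difference on the left has modulus at most one, so its square is bounded by its power $r$. This proves Eq.~(\ref{main}).

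\section{Proof of the theorems}

\subsection{Theorem 1}

The hypothesis of Proposition D follows from Proposition B in case (a) and from Proposition C in case (b). In case (b) the bounds are uniform in $\beta$, so they pass to the limit $\beta=\infty$.

Equation (\ref{local}) is Eq.~(\ref{main}) with $\Lambda=V$ and $\Lambda'=X_n$. For Eq.~(\ref{chi}), take $\Lambda=\Lambda'=V\setminus\{y\}$ and $w=1$. Then $P$ is the law of $\sigma_y$, and $D$ is the set of neighbors of $y$. A mean minimizes the quadratic deviation, so
\begin{equation}
\Gamma_{xy}\le\sum_a\sum_\tau P(\tau)\,\big[\mu^\tau_\Lambda(\sigma_x=a)-\mu_\Lambda(\sigma_x=a)\big]^2 .
\end{equation}
Equation (\ref{main}) gives the first bound in Eq.~(\ref{chi}). A tree with $k$ edges is adjacent to at most $c(k+1)$ vertices $y$. With Eq.~(\ref{forests}) this gives
\begin{equation}
\sum_{y\ne x}\E\,\Gamma_{xy}\le q^{1+\eps/5}\,ec\,\max_{k\ge0}\,(k+1)q^{-\eps k/4}\le q^3 .
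\end{equation}

\subsection{Theorem 2}

Apply Eq.~(\ref{main}) with $\Lambda=V=\Lambda_{n'}$ and $\Lambda'=\Lambda_n$, where $n'>n$. For $X\subset\Lambda_{n_0}$, the mean square difference of the two free averages is at most $b_n=q^{\eps(|X|+n_0-n)/4}$. Since $\sum_n\sqrt{b_n}<\infty$, the free measures converge almost surely. The limit inherits Eq.~(\ref{chi}) and satisfies $\E|\mu(f)-\mu_{\Lambda_n}(f)|^2\le b_n$.

For $n\ge1/\eps$, the cube $\Lambda_n$ has load at most $(1-2\eps)(1+\eps)q\ell$, so it is $\eps$-loose. In case (a), Eq.~(\ref{main}) with $\Lambda=\Lambda'=\Lambda_n$ then gives
\begin{equation}
\E\,|\mu^\tau_{\Lambda_n}(f)-\mu_{\Lambda_n}(f)|^2\le b_n
\end{equation}
for every $w$. Fixed boundary conditions give (i).

Next draw $\tau$ from $\mu_{\Lambda_{n'}}$ and let $n'\to\infty$. This limit is allowed because the averaged quantity is a bounded local function of $\tau$. The triangle inequality gives Eq.~(\ref{pts}).

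By backward martingale convergence, $\mu^\tau_{\Lambda_n}(f)$ tends to the conditional expectation of $f$ given the tail $\sigma$-field. By Eq.~(\ref{pts}) this limit is constant for every local $f$. The tail is therefore trivial, which is (iii).

\subsection{Theorem 3}

If $L>\kappa/(2-\kappa)$, then $\kappa(1+1/L)/2<1$, and the cube is $\eps$-loose for some $\eps>0$. Given the boundary, $\sigma$ and $\sigma'$ are independent with law $\mu^\tau_\Lambda$. By Eq.~(\ref{marginal}) with $\gamma=\eps/10$, the average of $Q$ is at most $2q^{-\gamma}$, which tends to zero.

Now let $L<\kappa/(2-\kappa)$, and put $b=\kappa(1+1/L)/2-1>0$. We compare with a planted ensemble \cite{ACO}. Let $Z$ be the normalized partition function of $G$, let $Z_\Lambda$ be the same with the edges $E_\Lambda$ deleted, and put $R=Z_\Lambda/Z$. Proposition B, applied to the whole graph, gives $\E R\le q^{3\gamma|\Lambda|}$ for any small fixed $\gamma$.

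The joint law of $(\pi,\sigma,\sigma')$ is $R$ times the following law $\mathbb P^*$. Draw $\sigma$ in the graph without $E_\Lambda$, reweight the permutations on $E_\Lambda$ by $\Psi(\sigma)=\prod_{e\in E_\Lambda}\psi_e(\sigma)$, and then draw $\sigma'$ as before.

The conditional probability of $\sigma'$ is at most $\min[1,\Psi(\sigma')/\Psi(\sigma)]\le\sqrt{\Psi(\sigma')/\Psi(\sigma)}$. Under $\mathbb P^*$, and given $\sigma$, it therefore has probability at most $\prod_{e\in E_\Lambda}\E\sqrt{\psi_e(\sigma)\psi_e(\sigma')}$.

Let $F$ be the set where $\sigma$ and $\sigma'$ differ. Edges outside $E_F$ contribute $1$. Put $\theta'=1-e^{-\beta/2}$, so that $2\theta'-\theta=\theta'^2$. An edge of $E_F$ contributes at most
\begin{equation}
\frac{1-2\theta'/q+2/q^2}{1-\theta/q}\le\exp\Big[-\frac{\theta'^2}q+\frac3{q^2}\Big].
\end{equation}
A lattice line containing $k\ge1$ sites of $F$ contains at least $k+1\ge k(1+1/L)$ edges of $E_F$. So $|E_F|\ge d(1+1/L)|F|$. Summing over at most $q^{|F|}$ configurations, a given set $F$ has probability at most $q^{-b|F|/2}$ for large $q$.

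For $\eta>0$, split according to whether $R$ exceeds $q^{4\gamma|\Lambda|}$. In the original ensemble this gives
\begin{equation}
\mathbb P(Q\le1-\eta)\le q^{-\gamma|\Lambda|}+q^{4\gamma|\Lambda|}\,2^{|\Lambda|}q^{-b\eta|\Lambda|/2}.
\end{equation}
The right side tends to zero if $\gamma<b\eta/8$.

\subsection{Theorem 4}

Suppose that the convergence is uniform. Take $c$-regular graphs whose girth tends to infinity \cite{ES}, and add their edges one at a time. Just before an edge $e=(i,j)$ is added, the neighborhood of $\{i,j\}$ of any fixed radius is a forest with $i$ and $j$ in different trees. On this forest, $(\sigma_i,\sigma_j)$ is uniformly distributed.

By assumption, the true law of $(\sigma_i,\sigma_j)$ is then asymptotically uniform. Adding $e$ multiplies the normalized partition function $Z_\beta$ by the thermal average of $\psi_e$. This factor lies in $[e^{-\beta},2]$ and tends to one in probability, uniformly in $e$. Hence $|V|^{-1}\E\log Z_\beta\to0$.

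On the other hand, $\sum_\sigma e^{-\beta H}\le(\sum_\sigma e^{-\beta H/2})^2$, and $\E\log Z_{\beta/2}\le0$ by Jensen's inequality. With $\theta'=1-e^{-\beta/2}$, it follows that
\begin{equation}
\frac{\E\log Z_\beta}{|V|}\le\log q-\frac c2\log\frac{1-\theta/q}{(1-\theta'/q)^2}\le\log q-\frac c2\log\Big[1+\theta'^2\,\frac{q-1}{q^2}\Big].
\end{equation}
For large $q$ the right side is strictly negative, since $\kappa\theta'^2>2$. This is a contradiction.

\begin{thebibliography}{99}
\bibitem{KTW} T. R. Kirkpatrick, D. Thirumalai, and P. G. Wolynes, Phys. Rev. A \textbf{40}, 1045 (1989).
\bibitem{BKB} C. Brangian, W. Kob, and K. Binder, arXiv:cond-mat/0211195.
\bibitem{TH} T. Takahashi and K. Hukushima, arXiv:1408.1495.
\bibitem{CBTT} C. Cammarota, G. Biroli, M. Tarzia, and G. Tarjus, Phys. Rev. B \textbf{87}, 064202 (2013); arXiv:1210.2941.
\bibitem{KZ} F. Krzakala and L. Zdeborov\'a, Europhys. Lett. \textbf{81}, 57005 (2008); L. Zdeborov\'a and F. Krzakala, Phys. Rev. E \textbf{76}, 031131 (2007).
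\bibitem{SS} J. Salas and A. D. Sokal, J. Stat. Phys. \textbf{86}, 551 (1997).
\bibitem{mixing} X. Chen and K. Liu, arXiv:2608.25491; \textit{Optimal mixing of Glauber dynamics for multi-spin systems near the tree uniqueness threshold}, arXiv:2612.26738; \textit{The Glauber dynamics mixes rapidly on $(\Delta+2)$-colorings}, arXiv:2612.51126.
\bibitem{frozen} N. Alon, R. Brice\~no, N. Chandgotia, A. Magazinov, and Y. Spinka, Combin. Probab. Comput. \textbf{30}, 360 (2021).
\bibitem{DMO} V. Dani, C. Moore, and A. Olson, arXiv:1111.2947.
\bibitem{BDKM} A. Bernshteyn, D. Dominik, H. Kaul, and J. A. Mudrock, arXiv:2308.13742; see also Z. Dvo\v r\'ak and L. Yepremyan, arXiv:2307.15048.
\bibitem{FZ} J. Fr\"ohlich and B. Zegarli\'nski, Commun. Math. Phys. \textbf{110}, 121 (1987).
\bibitem{Sly} A. Sly, Commun. Math. Phys. \textbf{288}, 943 (2009).
\bibitem{BB} J.-P. Bouchaud and G. Biroli, J. Chem. Phys. \textbf{121}, 7347 (2004).
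\bibitem{FM} S. Franz and A. Montanari, J. Phys. A \textbf{40}, F251 (2007).
\bibitem{ALWZ} R. Alweiss, S. Lovett, K. Wu, and J. Zhang, Ann. Math. \textbf{194}, 795 (2021).
\bibitem{counting} M. Molloy, J. Combin. Theory B \textbf{134}, 264 (2019); E. Hurley and F. Pirot, arXiv:2109.15215; A. Martinsson, arXiv:2111.06214; A. Bernshteyn, T. Brazelton, R. Cao, and A. Kang, J. Combin. Theory B \textbf{161}, 86 (2023).
\bibitem{vBE} B. von Bahr and C.-G. Esseen, Ann. Math. Statist. \textbf{36}, 299 (1965).
\bibitem{ACO} D. Achlioptas and A. Coja-Oghlan, in \textit{Proc. 49th IEEE Symposium on Foundations of Computer Science} (2008), p. 793.
\bibitem{ES} P. Erd\H os and H. Sachs, Wiss. Z. Univ. Halle, Math.-Nat. \textbf{12}, 251 (1963).
\end{thebibliography}

\end{document}
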